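\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\HL}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Hom-Lie structures and commutative 2-cocycles]
{Hom-Lie structures, commutative 2-cocycles and the standard identity of degree 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hom-Lie structures on all simple Lie algebras, of any
dimension, over a field of characteristic different from 2 and 3. The main
step attaches a family of commutative 2-cocycles to every Hom-Lie structure.
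It follows that a prime Lie algebra with a Hom-Lie structure outside its
centroid satisfies the standard identity of degree 5. For simple Lie algebras
the converse holds too, and the Hom-Lie structures always form a Jordan
algebra. In particular, we prove the conjecture that, over an algebraically
closed field, $\mathfrak{sl}(2)$ and the Zassenhaus algebras are the only
finite-dimensional simple Lie algebras with nontrivial Hom-Lie structures.
Applications to simple Lie superalgebras and to biderivations are included.
\end{abstract}

\subjclass[2020]{17B01, 17B20, 17B40, 17B50, 17B61}

\keywords{Hom-Lie structure; commutative 2-cocycle; anti-derivation;
standard identity; simple Lie algebra}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to classify the Hom-Lie structures on simple Lie
algebras by relating them to commutative 2-cocycles.

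We begin with the definition.

\begin{defi} (\cite{HLS,MZ})
A \textbf{Hom-Lie structure} on a Lie algebra $\g$ is a linear map
$\ph:\g\to\g$ such that
\begin{equation}\label{eq:HL}
[[a,b],\ph(c)]+[[b,c],\ph(a)]+[[c,a],\ph(b)]=0,\;\;\forall a,b,c\in\g.
\end{equation}
It is \textbf{trivial} if it lies in the \textbf{centroid} of $\g$, that is,
if it commutes with $\ad a$ for all $a\in\g$. The space of Hom-Lie structures
is denoted by $\HL(\g)$.
\end{defi}

Eq.~(\ref{eq:HL}) arose in the study of deformations of the Witt and Virasoro
algebras (\cite{HLS}). It is satisfied by the multiplication operators of a
transposed Poisson algebra (see \cite{BFK}). Its solutions have been computed
one family at a time: for complex semisimple Lie algebras (\cite{JL,XJL}), for
simple graded Lie algebras of finite growth (\cite{XL}), for current and
affine Kac-Moody algebras (\cite{MZ}), for generalized Witt algebras
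(\cite{Zu2}), and for several classes of complex simple Lie superalgebras
(\cite{CL,YSL}). These computations depend on root systems or gradings. They
led to the conjecture (see \cite{MZ,Zu2}) that a finite-dimensional simple Lie
algebra with a nontrivial Hom-Lie structure is either 3-dimensional or a
Zassenhaus algebra, and to the question of when $\HL(\g)$ is closed under the
Jordan product.

The same two exceptions occur in another problem. A \textbf{commutative
2-cocycle} on $\g$ is a symmetric bilinear form $\mathcal B$ such that
\begin{equation}\label{eq:cocycle}
\mathcal B([a,b],c)+\mathcal B([b,c],a)+\mathcal B([c,a],b)=0,
\;\;\forall a,b,c\in\g.
\end{equation}
Put
$$s_n(x_1,\dots,x_n)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,
\ad x_{\sigma(1)}\cdots\ad x_{\sigma(n)},$$
and let $\s(\g)$ be the span of all the elements $s_4(x_1,x_2,x_3,x_4)u$ with
$x_i,u\in\g$. It is stable under derivations, so it is an ideal. The Lie
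algebra $\g$ satisfies the \textbf{standard identity of degree 5} if
$\s(\g)=0$. Building on work of Filippov (\cite{Fil1}) and Razmyslov
(\cite{Raz}), Dzhumadil'daev and Zusmanovich showed that a simple Lie algebra
has a nonzero commutative 2-cocycle exactly when $\s(\g)=0$ (\cite{DZ}).

Commutative 2-cocycles are also studied by Liu and Bai (\cite{LB}). They regard a
nondegenerate commutative 2-cocycle as an invertible anti-derivation
$\g\to\g^*$, or equivalently as the inverse of an anti-$\mathcal O$-operator.
This turns the cocycle into an algebraic structure on $\g$, namely an
anti-pre-Lie algebra. They also point out that such cocycles are the forms
which Lie algebras of Witt type naturally carry. The commutator of an
anti-pre-Lie algebra was recently shown to satisfy the standard identity of
degree 5 (\cite{BDLW}). So one can hope to recognize a Lie algebra of Witt type
by producing commutative 2-cocycles on it and reading them as
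anti-derivations.

We carry this out for Hom-Lie structures. The obstruction to the triviality of
$\ph$ is measured by the symmetric map
$\Sigma(a,b)=[a,\ph(b)]+[b,\ph(a)]$, which need not satisfy
Eq.~(\ref{eq:cocycle}). Our main observation is that
\begin{equation}\label{eq:intro}
(a,b)\longmapsto\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,
\Sigma\big([[x_{\sigma(1)},x_{\sigma(2)}],a],[[x_{\sigma(3)},x_{\sigma(4)}],b]\big)
\end{equation}
does satisfy it, for all $x_1,\dots,x_4\in\g$. This leads to the following
results.
\begin{enumerate}
\item A prime Lie algebra with a nontrivial Hom-Lie structure satisfies the
standard identity of degree 5 (Theorem~\ref{thm:prime}).
\item For a simple Lie algebra $\g$ the converse holds, and $\HL(\g)$ is
determined (Theorem~\ref{thm:simple}). It is always a Jordan algebra.
\item The conjecture above is true (Corollary~\ref{cor:conj}).
\end{enumerate}
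The first two results assume no grading, no Cartan subalgebra and no bound on
the dimension, and the classification of modular simple Lie algebras is not
used anywhere. Filippov proved (1) for anti-derivations (\cite{Fil1}), which
are particular Hom-Lie structures. As far as we know, the general statements
are new. The proof of (1) is self-contained. For (2) and (3) we use the known
description of simple Lie algebras with $\s(\g)=0$, recalled in
Theorem~\ref{thm:Raz}.

The material is arranged in two sections. In Section 2 we allow Hom-Lie
structures to take values in a module, construct the commutative 2-cocycles
(\ref{eq:intro}), and deduce a vanishing theorem which holds for every Lie
algebra. In Section 3 we apply it to prime and then to simple Lie algebras. We
end with applications and a table comparing the three classes of simple Lie
algebras that occur.

In all that follows, the base field $\mathbb F$ has characteristic different
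from 2 and 3, and vector spaces may have infinite dimension.

\section{Hom-Lie structures and commutative 2-cocycles}

We extend the notion of a Hom-Lie structure to modules, so that it covers the
anti-derivations coming from commutative 2-cocycles. Then we go in the
opposite direction and obtain commutative 2-cocycles from Hom-Lie structures.

\subsection{Hom-Lie structures with values in a module}

Let $V$ be a $\g$-module. We write the action by juxtaposition, so that $abv$
means $a(bv)$.

\begin{defi}
A linear map $\ph:\g\to V$ is a \textbf{Hom-Lie structure with values in $V$}
if
\begin{equation}\label{eq:H}
H_\ph(a,b,c):=[a,b]\ph(c)+[b,c]\ph(a)+[c,a]\ph(b)=0,\;\;\forall a,b,c\in\g.
\end{equation}
These maps form a vector space $\HL(\g,V)$, and $\HL(\g)=\HL(\g,\g)$.
\end{defi}

For a linear map $\ph:\g\to V$ and $a,b,c\in\g$, set
$$(c\cdot\ph)(a)=c\ph(a)-\ph([c,a]),\qquad
\Sigma_\ph(a,b)=a\ph(b)+b\ph(a).$$
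The assignments $\ph\mapsto H_\ph$ and $\ph\mapsto\Sigma_\ph$ commute with the
natural actions of $\g$ on spaces of multilinear maps. Hence $\HL(\g,V)$ is
stable under $\ph\mapsto c\cdot\ph$, and
\begin{equation}\label{eq:equiv}
\Sigma_{c\cdot\ph}(a,b)=c\,\Sigma_\ph(a,b)-\Sigma_\ph([c,a],b)
-\Sigma_\ph(a,[c,b]).
\end{equation}

We handle alternating sums by means of an odd element. This device is familiar
from Rosset's proof of the Amitsur-Levitzki theorem (\cite{Ros}). Let
$\Lambda$ be the Grassmann algebra on $\theta_1,\theta_2,\dots$. Extend every
multilinear map $f$ on $\g$ and $V$ to $\Lambda\otimes\g$ and
$\Lambda\otimes V$ by
$$f(\lambda_1a_1,\dots,\lambda_na_n)=\lambda_1\cdots\lambda_nf(a_1,\dots,a_n).$$
Then $\Lambda\otimes\g$ is a Lie superalgebra, $\Lambda\otimes V$ is a module
over it, and the elements of $\g$ and $V$ are even. A multilinear identity
remains true for homogeneous arguments, once each term is given the sign of the
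permutation it performs on the odd arguments. Thus Eq.~(\ref{eq:H}) becomes
\begin{equation}\label{eq:Hsuper}
[a,b]\ph(c)+(-1)^{|a|(|b|+|c|)}[b,c]\ph(a)+(-1)^{|c|(|a|+|b|)}[c,a]\ph(b)=0.
\end{equation}

For an odd element $X\in\Lambda\otimes\g$ we always write
$$S=\tfrac12[X,X],\qquad d=\ad X,\qquad D=d^2=\ad S.$$
Then $[S,X]=0$, and $S$ acts on $\Lambda\otimes V$ as $X^2$. If
$X=\theta_1x_1+\dots+\theta_nx_n$ with $x_i\in\g$, then
\begin{equation}\label{eq:generic}
S=\sum_{i<j}\theta_i\theta_j[x_i,x_j],\qquad
d^n=\theta_1\cdots\theta_n\,s_n(x_1,\dots,x_n).
\end{equation}
For $n=3$ we have $S\ph(X)=\theta_1\theta_2\theta_3H_\ph(x_1,x_2,x_3)$. So a
linear map $\ph$ with $S\ph(X)=0$ for all odd $X$ lies in $\HL(\g,V)$.

\begin{lem}\label{lem:basic}
Let $\ph\in\HL(\g,V)$, let $X$ be odd and let $u\in\Lambda\otimes\g$ be
homogeneous. Then
\begin{align}
S\ph(X)&=0,\qquad S\ph(S)=0,\label{eq:b1}\\
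S\ph(u)&=(-1)^{|u|}(du)\ph(X),\label{eq:b2}\\
(du)\ph(S)&=(-1)^{|u|}(Du)\ph(X).\label{eq:b3}
\end{align}
Moreover, for all even $a,b,c,e\in\Lambda\otimes\g$,
\begin{equation}\label{eq:Bianchi}
\Sigma_\ph([a,b],[c,e])+\Sigma_\ph([b,c],[a,e])+\Sigma_\ph([c,a],[b,e])=0.
\end{equation}
\end{lem}

\begin{proof}
Substituting $(X,X,X)$, $(X,X,u)$ and $(S,X,u)$ in Eq.~(\ref{eq:Hsuper}) gives
$S\ph(X)=0$, Eq.~(\ref{eq:b2}) and Eq.~(\ref{eq:b3}) respectively. Taking
$u=X$ in Eq.~(\ref{eq:b3}) gives $S\ph(S)=0$. For $a,b,c,e\in\g$ and
$X=\theta_1a+\theta_2b+\theta_3c+\theta_4e$, the left side of
Eq.~(\ref{eq:Bianchi}) is the coefficient of
$\theta_1\theta_2\theta_3\theta_4$ in $S\ph(S)$. The case of even elements
follows by multilinearity.
\end{proof}

\begin{ex}\label{ex:delta} (\cite{Fil2})
A linear map $\ph:\g\to V$ is a \textbf{$\delta$-derivation} if
$$\ph([a,b])=\delta\,(a\ph(b)-b\ph(a)),\;\;\forall a,b\in\g.$$
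In this case $\ph(S)=\delta X\ph(X)$, and hence
$$0=\ph([X,S])=\delta\,(X\ph(S)-S\ph(X))=\delta(\delta-1)S\ph(X).$$
So $\ph\in\HL(\g,V)$ whenever $\delta\ne0,1$. This applies to
$\frac12$-derivations, and to \textbf{anti-derivations} ($\delta=-1$).
\end{ex}

\begin{ex}\label{ex:Witt}
Let $A$ be a commutative associative algebra with a derivation
$\partial:a\mapsto a'$. The bracket $[a,b]=ab'-a'b$ makes $A$ a Lie algebra
\textbf{of Witt type}. Multiplication by any element of $A$ is a
$\frac12$-derivation of it.

Let $W_{ijk}(a,b,c)$ be the determinant whose rows are the derivatives of
$(a,b,c)$ of orders $i$, $j$, $k$. Put $W=W_{012}$, so that $W'=W_{013}$. The
cyclic sums of $[a,b]\,\partial^kc$ and $[a,b]'\,\partial^kc$ are $W_{01k}$ and
$W_{02k}$. Therefore, for $\ph=p_2\partial^2+p_1\partial+p_0$ with $p_i\in A$,
\begin{equation}\label{eq:order2}
H_\ph=p_2W'+(p_2'+2p_1)W.
\end{equation}
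For odd $X$ we have $S=XX'$ and $S'=XX''$. Hence
$$d^3=(S\partial-S')(X\partial-X')=-2XX'X'',\qquad d^4=0.$$
Thus $s_3(a,b,c)$ is multiplication by $-2W(a,b,c)$, and $\s(A)=0$.
\end{ex}

\subsection{Anti-derivations from commutative 2-cocycles}

The next result is due to Filippov for $V=\g$ (\cite{Fil1}) and to Zusmanovich
for general $V$ (\cite[Lemma 4.4]{Zu1}). We include a short proof.

\begin{pro}\label{pro:anti}
Every anti-derivation $T:\g\to V$ vanishes on $\s(\g)$.
\end{pro}

\begin{proof}
Let $X$ be odd and $u$ be even, and put $m=T(X)$. By Example~\ref{ex:delta},
Lemma~\ref{lem:basic} applies to $T$. In particular $X^2m=0$, so that
$(Dv)m=X^2vm$ for all $v$. Since $T(S)=-Xm$ and $(du)m=Xum-uXm$,
Eq.~(\ref{eq:b2}) gives
\begin{equation}\label{eq:T}
T(du)=-XT(u)+um,\qquad T(Du)=-ST(u)+uT(S)=-Xum.
\end{equation}
Now apply Eq.~(\ref{eq:b2}) to the odd element $du$:
$$-X^2um=ST(du)=-X(du)m+X^2um=XuXm.$$
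Then apply it to $Du$:
$$-X^3um=ST(Du)=X^2(du)m=X^3um-X^2uXm=2X^3um.$$
Hence $X^3um=0$. Replacing $u$ by $Du$ in Eq.~(\ref{eq:T}), we get
$T(d^4u)=-X(Du)m=-X^3um=0$. The claim follows from Eq.~(\ref{eq:generic}).
\end{proof}

\begin{cor}\label{cor:cocycle} {\rm (\cite{DZ})}
Let $\mathcal B$ be a symmetric bilinear map from $\g\times\g$ to a vector
space, satisfying Eq.~(\ref{eq:cocycle}). Then $\mathcal B(\s(\g),\g)=0$.
\end{cor}

\begin{proof}
After composing with a linear function, we may assume that $\mathcal B$ is a
commutative 2-cocycle. Define $T:\g\to\g^*$ by $T(a)=\mathcal B(a,-)$.
Eq.~(\ref{eq:cocycle}) says that $T$ is an anti-derivation into the coadjoint
module, so Proposition~\ref{pro:anti} applies.
\end{proof}

\begin{rmk}
If $\mathcal B$ is nondegenerate and $\dim\g<\infty$, then $T^{-1}$ is the
anti-$\mathcal O$-operator from which the anti-pre-Lie algebra of
\cite[Theorem 2.19]{LB} is built. The cocycles used below may be degenerate,
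so we work with $T$ itself.
\end{rmk}

\subsection{Commutative 2-cocycles from Hom-Lie structures}

This subsection contains the main construction.

\begin{thm}\label{thm:key}
Let $\ph\in\HL(\g,V)$ and $X=\theta_1x_1+\dots+\theta_4x_4$ with $x_i\in\g$.
Then the symmetric bilinear map
$$\g\times\g\to\Lambda\otimes V,\qquad (a,b)\mapsto\Sigma_\ph(Da,Db)$$
satisfies Eq.~(\ref{eq:cocycle}).
\end{thm}

\begin{proof}
Write $\Sigma=\Sigma_\ph$, $m=\ph(X)$ and $r=\ph(S)$, and let $a,b,c\in\g$.
Define
$$\psi(u)=S\ph(u)-\ph(Du),\qquad \mathcal B(a,b)=(Da)\psi(b).$$
The map $\psi$ is the sum of the maps $\theta_i\theta_j([x_i,x_j]\cdot\ph)$
over $i<j$. So it satisfies Eq.~(\ref{eq:H}) on even elements.

{\it Step 1: $\mathcal B$ is symmetric.} By Eq.~(\ref{eq:b1}),
$\psi(S)=Sr=0$. Therefore
$$0=H_\psi(S,a,b)=(Da)\psi(b)-(Db)\psi(a).$$

{\it Step 2: $\mathcal B$ satisfies Eq.~(\ref{eq:cocycle}).} Since $Sm=0$,
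Eq.~(\ref{eq:b2}) gives
$$S\,S\ph(c)=S(dc)m=(d^3c)m=S\ph(Dc).$$
That is, $S\psi(c)=0$. Hence $S\,[a,b]\psi(c)=(D[a,b])\psi(c)=\mathcal
B([a,b],c)$, and Eq.~(\ref{eq:cocycle}) is obtained by applying $S$ to
$H_\psi(a,b,c)=0$.

{\it Step 3: $\mathcal B(a,b)=-\Sigma(Da,Db)$.} Put $A=da$ and $B=db$. These
elements are odd. For $s,t\in\mathbb F$, let $Y=X+sA+tB$. By
Eq.~(\ref{eq:b1}), $\Sigma([Y,Y],[Y,Y])=0$. This is a polynomial identity of
degree at most 4 in each of $s$ and $t$, and $|\mathbb F|\ge5$. So the
coefficient of $st$ vanishes, which means that
$$\Sigma(Da,Db)=-\Sigma(S,[A,B]).$$
We have $d[A,B]=[Da,B]+[Db,A]$. By Eq.~(\ref{eq:b3}), $Ar=(Da)m$ and
$Br=(Db)m$. By Eq.~(\ref{eq:b2}), $Am=S\ph(a)$ and $Bm=S\ph(b)$. Using
Eq.~(\ref{eq:b2}) once more, for $u=[A,B]$, we find
\begin{align*}
\Sigma(S,[A,B])&=\big([Da,B]+[Db,A]\big)m+(AB+BA)r\\
&=(Da)Bm+(Db)Am\\
&=(Da)S\ph(b)+(Db)S\ph(a).
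\end{align*}
Together with Step 1, this yields
$$2\mathcal B(a,b)=\mathcal B(a,b)+\mathcal B(b,a)
=\Sigma(S,[A,B])-\Sigma(Da,Db)=-2\Sigma(Da,Db).$$
The theorem now follows from Step 2.
\end{proof}

Up to a nonzero factor, the map in Theorem~\ref{thm:key} is the map
(\ref{eq:intro}).

\begin{rmk}
The map $\Sigma_\ph$ itself can fail to satisfy Eq.~(\ref{eq:cocycle}). Let
$\g$ consist of the operators $f\partial+g$ on $V=\mathbb F[t]$, where
$f,g\in\mathbb F[t]$, and let $\ph(f\partial+g)=f$. Then $\ph\in\HL(\g,V)$,
but the cyclic sum of $\Sigma_\ph([a,b],c)$ at
$(a,b,c)=(\partial,t\partial,1)$ equals $1$. Extending $\ph$ by zero on $V$
gives the same phenomenon in $\HL(\g\ltimes V)$.
\end{rmk}

\begin{thm}\label{thm:vanish}
Let $\g$ be any Lie algebra, let $I=\s(\g)$ and $J=[I,I]$, and let
$\ph\in\HL(\g,V)$. Then $\Sigma_\ph(I,J)=0$, and
\begin{equation}\label{eq:vanish}
a\big(u\ph(b)-\ph([u,b])\big)=0,\;\;\forall a,u,b\in J.
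\end{equation}
\end{thm}

\begin{proof}
Let $X$ be as in Theorem~\ref{thm:key}, let $u\in\g$ and $c,e\in I$, and put
$v=Du$. By Theorem~\ref{thm:key} and Corollary~\ref{cor:cocycle},
\begin{equation}\label{eq:zero}
\Sigma_\chi(v,Dw)=0,\;\;\forall\chi\in\HL(\g,V),\ w\in I.
\end{equation}
Write $\Sigma=\Sigma_\ph$. Using Eq.~(\ref{eq:zero}) for $\chi=\ph$,
$c\cdot\ph$ and $e\cdot\ph$, we deduce from Eq.~(\ref{eq:equiv}) that
$$\Sigma([c,v],De)=-\Sigma(v,[c,De]),\qquad
\Sigma([e,v],Dc)=-\Sigma(v,[e,Dc]).$$
Eq.~(\ref{eq:Bianchi}) for the quadruple $(S,v,c,e)$ now gives
$$\Sigma(Dv,[c,e])=\Sigma([c,v],De)-\Sigma([e,v],Dc)=-\Sigma(v,D[c,e])=0.$$
Since $Dv=d^4u$, this proves $\Sigma_\ph(I,J)=0$.

Let $E(a,u,b)=a\,(u\cdot\ph)(b)$ be the left side of Eq.~(\ref{eq:vanish}). On
$J$ it is skew-symmetric in $u,b$, because $\Sigma_\ph(J,J)=0$. It is
skew-symmetric in $a,b$, because $\Sigma_{u\cdot\ph}(J,J)=0$. So $E$ is
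alternating, and $3E$ equals its cyclic sum. Since $u\ph(b)=-b\ph(u)$, the
cyclic sum of $au\ph(b)$ is $\frac12H_\ph(a,u,b)=0$. The cyclic sum of
$a\ph([u,b])=-[u,b]\ph(a)$ vanishes as well. Hence $E=0$.
\end{proof}

\begin{cor}\label{cor:perfect}
If $\g$ has zero center and $\s(\g)=\g$, then every Hom-Lie structure on $\g$
is trivial.
\end{cor}

\begin{proof}
Here $\g$ is perfect, so $J=\g$. Apply Eq.~(\ref{eq:vanish}) with $V=\g$.
\end{proof}

\section{Hom-Lie structures on prime and simple Lie algebras}

We first show that a prime Lie algebra with a nontrivial Hom-Lie structure
satisfies the standard identity of degree 5. Then we describe $\HL(\g)$ for
every simple Lie algebra $\g$ and draw some consequences.

\subsection{Prime Lie algebras}

A nonzero Lie algebra is \textbf{prime} if $[I_1,I_2]\ne0$ for all nonzero
ideals $I_1,I_2$. In a prime Lie algebra every nonzero ideal has zero
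centralizer. We write $\g'=[\g,\g]$ and $\g''=[\g',\g']$.

\begin{lem}\label{lem:commutant}
Let $\g$ be prime. A linear map $\g\to\g$ which commutes with $\ad n$ for all
$n\in\g'$ lies in the centroid.
\end{lem}

\begin{proof}
Such maps form an associative algebra $\mathcal A$. The Lie algebra $\g$ acts
on $\mathcal A$ by the derivations $u\cdot\alpha=[\ad u,\alpha]$, and $\g'$
acts as zero. If $\alpha\in\mathcal A$ vanishes on a nonzero ideal
$N\subset\g'$, then $[N,\alpha\g]=\alpha[N,\g]=0$, so $\alpha=0$.

Let $\alpha,\beta\in\mathcal A$, $u,v\in\g$ and $n_1,n_2\in\g''$. Since
$\mathcal A\g''\subset\g'$, we have
\begin{equation}\label{eq:comm}
\alpha\beta[n_1,n_2]=[\beta n_1,\alpha n_2]=\beta\alpha[n_1,n_2].
\end{equation}
Hence $\mathcal A$ is commutative. Next,
$$[\alpha u,\beta n_1]-\beta[\alpha u,n_1]
=\alpha\big([u,\beta n_1]-\beta[u,n_1]\big),$$
and therefore $(\alpha u)\cdot\beta=\alpha\,(u\cdot\beta)$. The actions of $v$
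and $\alpha u$ on $\mathcal A$ commute, and so do those of $v$ and $u$. Thus
$$v\cdot\big(\alpha\,(u\cdot\beta)\big)=(\alpha u)\cdot(v\cdot\beta)
=\alpha\big(v\cdot(u\cdot\beta)\big),$$
which means that $(v\cdot\alpha)(u\cdot\beta)=0$.

The span of the elements $(u\cdot\beta)n$, with $u\in\g$, $\beta\in\mathcal A$
and $n\in\g''$, is an ideal of $\g$. By Eq.~(\ref{eq:comm}) it is abelian, so
it is zero. Hence $u\cdot\beta=0$ for all $u$ and $\beta$.
\end{proof}

\begin{thm}\label{thm:prime}
A prime Lie algebra with a nontrivial Hom-Lie structure satisfies the standard
identity of degree 5.
\end{thm}

\begin{proof}
Suppose that $I=\s(\g)\ne0$. Then $J=[I,I]$ and $K=[J,J]$ are nonzero ideals.
Let $\ph\in\HL(\g)$ and $u,v\in\g$. By Eq.~(\ref{eq:vanish}),
$\ph([a,b])=[a,\ph(b)]$ for all $a,b\in J$. Hence Eq.~(\ref{eq:HL}) gives
$$[[a,b],\ph(u)]=-\ph\big([[b,u],a]+[[u,a],b]\big)=\ph([[a,b],u]),
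\;\;\forall a,b\in J.$$
So every element of $\HL(\g)$ commutes with $\ad w$ for all $w\in K$. Using
Eq.~(\ref{eq:HL}) again, we get
$$[[u,v],\ph(w)]=-\ph\big([[v,w],u]+[[w,u],v]\big)=\ph([[u,v],w]),
\;\;\forall w\in K.$$
Thus the Hom-Lie structure $\chi=[u,v]\cdot\ph$ vanishes on $K$. Then
$[K,\chi(\g)]=\chi([K,\g])=0$, so $\chi=0$. By Lemma~\ref{lem:commutant},
$\ph$ is trivial.
\end{proof}

\subsection{Simple Lie algebras}

The centroid $C$ of a simple Lie algebra $\g$ is a field, and
$\mathbb K\otimes_C\g$ is simple for every field extension $\mathbb K$ of $C$
(\cite[Chapter X]{Jac}). We need the following known results.

\begin{thm}\label{thm:Raz}
Let $\g$ be a simple Lie algebra with centroid $C$, such that $\s(\g)=0$.
\begin{enumerate}
\item {\rm (\cite[Proposition 46.1]{Raz}; see also \cite[Theorem 2.3]{DZ})}
For some field extension $\mathbb K$ of $C$, the Lie algebra
$\mathbb K\otimes_C\g$ has a subalgebra of codimension 1.
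\item {\rm (see \cite[Corollary 2.5]{DZ} and its proof)} If $\mathbb F$ is
algebraically closed and $\dim\g<\infty$, then $\g$ is $\mathfrak{sl}(2)$ or a
Zassenhaus algebra.
\end{enumerate}
\end{thm}

Let $\mathcal O$ be the algebra of formal series $\sum_{n\ge0}c_nt^{(n)}$ in
divided powers over $\mathbb K$, with the derivation
$\partial t^{(n)}=t^{(n-1)}$. An element $f\in\mathcal O$ is invertible exactly
when its constant term $f(0)$ is nonzero. We give $\mathcal O$ the bracket of
Example~\ref{ex:Witt}. The next lemma is the standard realization of a Lie
algebra by formal vector fields.

\begin{lem}\label{lem:real}
Let $L$ be a simple Lie algebra over $\mathbb K$ with a subalgebra $L_0$ of
codimension 1, and suppose that $\dim L>3$. Then $L$ is isomorphic to a
subalgebra of $\mathcal O$ containing $w_0=1$ and elements
$w_i=t^{(i)}+\mbox{\rm higher terms}$, for $i=1,2,3$.
\end{lem}

\begin{proof}
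Choose $\xi\in L^*$ with kernel $L_0$, and $e\in L$ with $\xi(e)=1$. Define
$$\iota(a)=\sum_{n\ge0}\xi\big((\ad e)^na\big)\,t^{(n)}.$$
Then $\iota(e)=1$ and $\iota([e,a])=\iota(a)'$. Since $a-\xi(a)e\in L_0$ for
all $a\in L$, we have
$$\xi([a,b])=\xi(a)\xi([e,b])-\xi(b)\xi([e,a]).$$
So $\iota([a,b])$ and $[\iota(a),\iota(b)]$ have the same constant term. By
the Leibniz rule, the same is true of all their derivatives. Thus $\iota$ is a
homomorphism, and it is injective because $L$ is simple. As $\dim L>3$, the
image contains a nonzero series whose first three coefficients vanish.
Suitable multiples of its derivatives serve as $w_3,w_2,w_1$.
\end{proof}

\begin{thm}\label{thm:simple}
Let $\g$ be a simple Lie algebra with centroid $C$. Exactly one of the
following cases occurs.
\begin{enumerate}
\item[(I)] $\s(\g)\ne0$. Then $\HL(\g)=C$.
\item[(II)] $\dim_C\g=3$. Then $\s(\g)=0$, and $\HL(\g)$ consists of the
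$C$-linear maps which are self-adjoint for the Killing form over $C$.
\item[(III)] $\s(\g)=0$ and $\dim_C\g>3$. Then $\HL(\g)$ is the space of
$\frac12$-derivations of $\g$. It is a commutative subalgebra of $\End(\g)$,
it strictly contains $C$, and its only idempotents are $0$ and
$\operatorname{id}$.
\end{enumerate}
In every case $\HL(\g)$ is closed under the Jordan product
$\frac12(\ph\chi+\chi\ph)$.
\end{thm}

\begin{proof}
An alternating map of four variables vanishes in dimension 3, so exactly one
case occurs. Case (I) follows from Corollary~\ref{cor:perfect}.

Let $\ph\in\HL(\g)$, and rewrite Eq.~(\ref{eq:HL}) as
\begin{equation}\label{eq:operator}
[[a,b],\ph(c)]=[\ph(a),[b,c]]-[\ph(b),[a,c]].
\end{equation}
The right side is $C$-linear in $c$, and $\g$ is perfect with zero center.
Hence $\ph$ is $C$-linear. So it extends to a Hom-Lie structure on every
scalar extension $\mathbb K\otimes_C\g$.

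{\it Case (II).} Over the algebraic closure of $C$ there is a basis with
$[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$ and $[e_3,e_1]=e_2$. In this basis the matrix
of the Killing form is $-2$ times the identity. Eq.~(\ref{eq:HL}) reduces to
$\sum_i[e_i,\ph(e_i)]=0$, which says that the matrix of $\ph$ is symmetric.

{\it Case (III).} By Theorem~\ref{thm:Raz} and Lemma~\ref{lem:real}, we may
regard $L=\mathbb K\otimes_C\g$ as a subalgebra of $\mathcal O$ containing
$w_0,\dots,w_3$. Since $L$ is perfect, Eq.~(\ref{eq:operator}) shows that for
each $w\in L$ the map $c\mapsto[w,\ph(c)]$ is given on $L$ by a differential
operator of order at most 2 with coefficients in $\mathcal O$. Now $w_1'$ is
invertible, and
$$w_1'\,\ph(c)=w_1\,[w_0,\ph(c)]-[w_1,\ph(c)].$$
Therefore $\ph=p_2\partial^2+p_1\partial+p_0$ on $L$, with $p_i\in\mathcal O$.

Put $U_1=W(w_0,w_1,w_2)$ and $U_2=W(w_0,w_1,w_3)$. Then
\begin{equation}\label{eq:U}
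U_1(0)=1,\qquad U_2(0)=0,\qquad U_2'(0)=1.
\end{equation}
By Eq.~(\ref{eq:order2}), $p_2U_i'+(p_2'+2p_1)U_i=0$ for $i=1,2$. The
determinant $U_1U_2'-U_1'U_2$ of this system is invertible. Hence $p_2=p_1=0$,
and $\ph$ acts on $L$ as multiplication by $p_0=\ph(1)$.

Conversely, suppose that a $C$-linear map $\g\to\g$ acts on $L$ as
multiplication by an element of $\mathcal O$. Then it is a
$\frac12$-derivation by Example~\ref{ex:Witt}, and every $\frac12$-derivation
lies in $\HL(\g)$ by Example~\ref{ex:delta}. So $\HL(\g)$ is the space of
$\frac12$-derivations, it is closed under composition, and
$\ph\mapsto\ph(1)$ embeds it in $\mathcal O$ as a subalgebra. The ring
$\mathcal O$ is commutative and local, so its only idempotents are $0$ and
$1$.

Finally, for $a,b,c\in\g$ the operator $s_3(a,b,c)$ acts on $L$ as
multiplication by $-2W(a,b,c)$, so it lies in $\HL(\g)$. If all these
operators were in $C$, then $W$ would take only constant values on $L$. This
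contradicts Eq.~(\ref{eq:U}). Hence $\HL(\g)\ne C$.

The last assertion is clear from the three descriptions.
\end{proof}

\begin{rmk}\label{rmk:half}
In Case (II) every $\frac12$-derivation $\ph$ lies in $C$. Indeed, $\ph$ is
self-adjoint, so a computation in the basis $e_1,e_2,e_3$ gives
$[\ph(a),b]+[a,\ph(b)]=(\operatorname{tr}\ph-\ph)([a,b])$. Hence
$3\ph=(\operatorname{tr}\ph)\operatorname{id}$.
\end{rmk}

\begin{ex}\label{ex:Wittsimple}
Let $A$ be a unital commutative associative algebra with a derivation, and
suppose that its Lie algebra $\g$ of Witt type is simple. Since $\g$ is not
abelian, $f'\ne0$ for some $f\in A$. Multiplication by $f$ is then a
$\frac12$-derivation outside the centroid. So we are in Case (III). Every
$\ph\in\HL(\g)$ commutes with all multiplications, and hence is multiplication
by $\ph(1)$. Thus $\HL(\g)\cong A$.

In particular, in characteristic $p$ the Zassenhaus algebra $W(1;n)$ comes
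from the divided power algebra $\mathcal O(1;n)$ of dimension $p^n$, and
$\HL(W(1;n))\cong\mathcal O(1;n)$. For the Witt algebra we recover the
description in \cite{XL}.
\end{ex}

\subsection{Consequences and comparison}

We start with the conjecture mentioned in the Introduction.

\begin{cor}\label{cor:conj}
For a simple Lie algebra $\g$ the following conditions are equivalent.
\begin{enumerate}
\item $\g$ has a nontrivial Hom-Lie structure.
\item $\g$ satisfies the standard identity of degree 5.
\item $\g$ has a nonzero commutative 2-cocycle.
\end{enumerate}
If $\mathbb F$ is algebraically closed and $\dim\g<\infty$, they hold if and
only if $\g$ is $\mathfrak{sl}(2)$ or a Zassenhaus algebra.
\end{cor}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:simple}, and
conditions (2) and (3) are equivalent by \cite[Theorem 2.3]{DZ}. The last
statement follows from Theorem~\ref{thm:Raz} and Example~\ref{ex:Wittsimple}.
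\end{proof}

A Hom-Lie structure is \textbf{multiplicative} if it is a homomorphism of Lie
algebras. The next statement was proved in \cite{JL} for finite-dimensional
complex simple Lie algebras.

\begin{cor}\label{cor:mult}
The nonzero multiplicative Hom-Lie structures on a simple Lie algebra are the
identity and, in Case (II) only, the $C$-linear automorphisms of order 2.
\end{cor}

\begin{proof}
Let $\ph$ be such a structure. In Cases (I) and (III), $\ph$ is multiplication
by an element $f$ of $C$ or of $\mathcal O$. So
$\ph([a,b])=[fa,fb]=\ph^2([a,b])$. Thus $\ph$ is a nonzero idempotent, and
$\ph=\operatorname{id}$. In Case (II), $\ph$ is a $C$-linear automorphism.
Such an automorphism is orthogonal for the Killing form, so it is self-adjoint
exactly when its square is the identity.
\end{proof}

For a Lie superalgebra $\g=\g_{\bar0}\oplus\g_{\bar1}$, a Hom-Lie structure is
an even linear map $\ph:\g\to\g$ satisfying Eq.~(\ref{eq:Hsuper}) for the
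adjoint action. The following result extends the theorem of \cite{CL} on
finite-dimensional complex simple Lie superalgebras.

\begin{cor}\label{cor:super}
Let $\g$ be a simple Lie superalgebra with an odd element $y$ such that
$(\ad y)^4\ne0$. Then every Hom-Lie structure on $\g$ commutes with $\ad\g$.
Such an element $y$ exists whenever $\dim\g<\infty$ and $\g_{\bar1}\ne0$.
\end{cor}

\begin{proof}
Let $\Gamma$ be a Grassmann algebra on infinitely many generators, and let
$G=\Gamma_{\bar0}\otimes\g_{\bar0}\oplus\Gamma_{\bar1}\otimes\g_{\bar1}$. This
is a Lie algebra, and a Hom-Lie structure $\ph$ on $\g$ induces one on $G$.
Consider the homogeneous $a\in\g$ such that $\gamma\otimes a\in\s(G)$ for all
monomials $\gamma$ of parity $|a|$ and of sufficiently large degree. They span
an ideal of $\g$. For odd $\gamma_1,\dots,\gamma_4$ and homogeneous $u$,
$$s_4(\gamma_1\otimes y,\dots,\gamma_4\otimes y)(\gamma_5\otimes u)
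=\pm24\,\gamma_1\cdots\gamma_5\otimes(\ad y)^4u.$$
So this ideal is nonzero, and hence equals $\g$. As $\g$ is perfect, the same
holds with $[\s(G),\s(G)]$ in place of $\s(G)$. Now apply
Eq.~(\ref{eq:vanish}) in $G$, using monomials in disjoint sets of generators.
It shows that $[u,\ph(b)]-\ph([u,b])$ is central in $\g$, hence zero, for all
$u,b\in\g$.

Next let $\dim\g<\infty$ and $\g_{\bar1}\ne0$, and suppose that $(\ad y)^4=0$
for all odd $y$. Then $\g_{\bar0}=[\g_{\bar1},\g_{\bar1}]$ is spanned by the
set $Z$ of even elements $z$ with $(\ad z)^2=0$, since $Z$ contains every
$[y,y]$. For $z\in Z$ and $u\in\g$, the relation $\ad[z,[z,u]]=0$ gives
$\ad z\,\ad u\,\ad z=0$. It follows that $Z$ is closed under the bracket. By
Jacobson's theorem on weakly closed sets of nilpotent operators
(\cite[Chapter II]{Jac}), $\g_{\bar0}$ acts nilpotently on $\g$. So all
homogeneous elements are $\ad$-nilpotent, and by the same theorem $\g$ is
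nilpotent. This contradicts simplicity.
\end{proof}

A \textbf{biderivation} of $\g$ is a bilinear map $\g\times\g\to\g$ which is a
derivation in each argument. Bre\v sar and Zhao proved that every
skew-symmetric biderivation of a perfect Lie algebra with zero center has the
form $(a,b)\mapsto\gamma([a,b])$, with $\gamma$ in the centroid (\cite{BZ}).
For simple Lie algebras skew-symmetry can be dropped. This was known for
finite-dimensional complex ones (\cite{Tang}).

\begin{cor}\label{cor:bider}
Every biderivation of a simple Lie algebra has the form
$(a,b)\mapsto\gamma([a,b])$ with $\gamma\in C$.
\end{cor}

\begin{proof}
The symmetric and skew-symmetric parts of a biderivation are biderivations. So
it suffices to show that a symmetric biderivation $F$ is zero. Let $X$ be odd
and $w\in\g$. We have $F(X,X)=0$ and $F(S,v)=dF(X,v)$ for all $v$, so
$F(S,X)=0$. Expanding $F(S,dw)$ in the second argument gives $DF(X,w)$, while
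expanding it in the first gives $-DF(X,w)$. Hence $[S,F(X,w)]=0$, and the
derivation $\ph=F(-,w)$ lies in $\HL(\g)$. In Cases (I) and (III), $\ph$ is
also a $\frac12$-derivation, so it vanishes on $[\g,\g]=\g$. In Case (II),
$\ph$ is both self-adjoint and skew-adjoint for the Killing form. Thus $F=0$.
\end{proof}

Table 1 collects the results on simple Lie algebras. Its last row assumes that
$\mathbb F$ is algebraically closed.

\begin{table}[h]
\small
\centering
\textbf{Table 1. The three classes of simple Lie algebras}

\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
 & Case (I) & Case (II) & Case (III)\\
\hline
Standard identity of degree 5 & no & yes & yes\\
\hline
Nonzero commutative 2-cocycles & no & yes & yes\\
\hline
Hom-Lie structures & $C$ & self-adjoint maps & $\frac12$-derivations\\
\hline
$\frac12$-derivations & $C$ & $C$ & more than $C$\\
\hline
Finite-dimensional members & all others & $\mathfrak{sl}(2)$ & $W(1;n)$\\
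\hline
\end{tabular}
\end{table}

\begin{rmk}
The proofs divide by 2 and by 3, and we make no claim in those
characteristics. In characteristic 3 every symmetric invariant bilinear form
is a commutative 2-cocycle, so Corollary~\ref{cor:cocycle} itself fails there.
\end{rmk}

\end{document}
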